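\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[left=2.5cm,top=2.5cm,bottom=2.5cm,right=2.5cm]{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\SPl}{SPl}
\DeclareMathOperator{\crs}{crs}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dLP}{d_{\mathrm{LP}}}

\title{The Plancherel measure of the unitriangular group and its limit shape}
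\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each irreducible character of the unitriangular group $U_n(\F_q)$ has a shape, which is a set partition of $\{1,\ldots,n\}$. De Stavola proved that the shape of a Plancherel distributed character has a deterministic limit. We show that the same limit appears when characters are weighted by the $s$-th power of their degree if and only if $s\geq1$. For the Plancherel measure we find the exact rate of convergence and the fluctuations around the limit. We also prove a central limit theorem for the logarithm of the degree of the irreducible character itself. The results hold over every finite field.
\end{abstract}

\section{Introduction}
Fix a prime power $q$, and let $U_n$ be the group of $n\times n$ upper unitriangular matrices over $\F_q$. The classification of the irreducible characters of $U_n$ is a wild problem. Andr\'e \cite{Andre} and Yan \cite{Yan} grouped these characters into tractable sums, now called supercharacters after Diaconis and Isaacs \cite{DI}. In the version of Bergeron and Thiem \cite{BT} there is one supercharacter for each set partition of $[n]=\{1,\ldots,n\}$. An irreducible character $\xi$ occurs in exactly one of them, and we call the corresponding set partition $\pi(\xi)$ the \emph{shape} of $\xi$.
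\smallskip

An \emph{arc} of a set partition $\pi\vdash[n]$ is a pair $(i,j)$, $i<j$, of consecutive elements of one part. We write $D(\pi)$ for the set of arcs. Three statistics control the supercharacters:
\begin{itemize}
\item $d(\pi)=|D(\pi)|$;
\item $\dim(\pi)=\sum_{(i,j)\in D(\pi)}(j-i)$;
\item $\crs(\pi)$, the number of pairs of arcs $(i,j),(k,l)$ with $i<k<j<l$.
\end{itemize}
For uniform set partitions, central limit theorems for the last two are due to Chern, Diaconis, Kane and Rhoades \cite{CDKR}.
\smallskip

The Plancherel measure of a finite group $G$ is $\Pl_G(\xi)=\xi(1)^2/|G|$. For the symmetric group its asymptotics are well understood. There is a limit shape \cite{LS,VK77}, and the fluctuations around it are Gaussian \cite{IO}. Vershik and Kerov \cite{VK85} estimated the typical degree, and Bufetov \cite{Bufetov} proved that their entropy constant exists. The limit shape is unchanged if $\xi(1)^2$ is replaced by $\xi(1)$, which gives the Gelfand measure; see \cite{Meliot}.
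\smallskip

For $U_n$, De Stavola \cite{DeS} introduced the \emph{superplancherel measure}
\begin{equation}\label{eq:SPl}
\SPl_n(\pi)=q^{-\binom n2}(q-1)^{d(\pi)}q^{2\dim(\pi)-2d(\pi)-\crs(\pi)},
\end{equation}
which is the law of the shape of a Plancherel distributed character. He encoded $\pi$ by the measure $\mu_\pi$ that spreads a mass $1/n$ uniformly on the square $[\frac{i-1}n,\frac in]\times[\frac{j-1}n,\frac jn]$ for each arc $(i,j)$. Let $\Omega$ be the uniform measure of mass $1/2$ on the segment $\{(x,1-x):0\leq x\leq1/2\}$. His main theorem says that $\mu_{\pi_n}\to\Omega$ weakly, almost surely, when $\pi_n$ has law $\SPl_n$. It implies $\dim(\pi_n)/n^2\to1/4$ and $\crs(\pi_n)/n^2\to0$. We know of no later refinement of this theorem.
\medskip

In this paper we determine the range of weights for which the theorem holds, we give its sharp form, and we pass from shapes to the irreducible characters themselves. For $s\in\R$ put
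\[\Prob_{n,s}(\xi)=\frac{\xi(1)^s}{Z_n(s)},\qquad Z_n(s)=\sum_{\xi\in\Irr(U_n)}\xi(1)^s .\]
The values $s=0,1,2$ give the uniform, Gelfand and Plancherel measures. We write $\dLP$ for the L\'evy--Prokhorov distance associated to the Euclidean metric. Almost sure statements hold for every coupling of the different values of $n$.

\begin{theorem}\label{thm:range}
Let $s\in\R$ and let $\pi_n$ be the shape of a character with law $\Prob_{n,s}$. Then $\mu_{\pi_n}\to\Omega$ almost surely if and only if $s\geq1$. More precisely:
\begin{enumerate}
\item if $s\geq1$, then for each $\epsilon>0$ there is $c>0$ such that, for large $n$, the probability that $\dLP(\mu_{\pi_n},\Omega)>\epsilon$ is at most $e^{-cn^2}$ when $s>1$, and at most $e^{-cn}$ when $s=1$;
\item if $s<1$, there are $\epsilon,c>0$ such that, for large $n$, the probability that $\dLP(\mu_{\pi_n},\Omega)\leq\epsilon$ is at most $e^{-cn^2}$.
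\end{enumerate}
\end{theorem}

De Stavola's theorem is the case $s=2$. In that case we can say much more.

\begin{theorem}\label{thm:fluct}
Let $\pi_n$ have law $\SPl_n$, and let $f\in C^3([0,1]^2)$.
\begin{enumerate}
\item Almost surely, $\displaystyle\dLP(\mu_{\pi_n},\Omega)\sim\frac{\log_qn}{\sqrt2\,n}$.
\item In probability, $\displaystyle n\int f\,d(\mu_{\pi_n}-\Omega)-f(\tfrac12,\tfrac12)\Big(d(\pi_n)-\frac n2\Big)\to0$.
\item Suppose that $f$ vanishes near $(\frac12,\frac12)$ and put $g(x)=(\partial_x\partial_yf)(x,1-x)$. Then, in distribution,
\[\sqrt n\left(n^2\int f\,d(\mu_{\pi_n}-\Omega)-\beta\int_0^{1/2}g\right)\to\mathcal N\Big(0,\kappa\int_0^{1/2}g^2\Big),\]
where the constants $\beta,\kappa>0$ depend only on $q$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:stats}
Let $\pi_n$ have law $\SPl_n$. The pair $\big(d(\pi_n)-\frac n2,\ \dim(\pi_n)-\frac{n^2}4\big)$ converges in distribution, with no normalisation, along even $n$ and along odd $n$. Neither coordinate of either limit is constant. Moreover, in distribution,
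\[\frac1{\sqrt n}\Big(\crs(\pi_n)-\frac n{2(q-1)}\Big)\to\mathcal N\Big(0,\frac q{2(q-1)^2}\Big).\]
\end{corollary}

Thus the leading fluctuation of $\mu_{\pi_n}$ is discrete and sits at the centre of the square. Away from the centre one sees a white noise at the scale $n^{-5/2}$.

The shape of a character does not determine its degree. Nevertheless the typical degree can be found without classifying the characters.

\begin{theorem}\label{thm:degree}
Let $\xi_n\in\Irr(U_n)$ be Plancherel distributed. There are constants $\frac1{2(q-1)}\leq\gamma<\frac1{q-1}$ and $\omega>0$, depending only on $q$, such that, in distribution,
\[\frac1{\sqrt n}\Big(\log_q\xi_n(1)-\frac{n^2}4+\frac{1+\gamma}2\,n\Big)\to\mathcal N(0,\omega).\]
In particular $-\frac1n\log_q\Pl_{U_n}(\xi_n)\to\frac12+\gamma$ in probability.
\end{theorem}

The largest degree is $q^{\lfloor(n-1)^2/4\rfloor}$ (see \cite{Marberg}), so a typical degree is smaller by a factor of about $q^{\gamma n/2}$. The constants $\beta,\kappa,\gamma,\omega$ are given below by convergent series.
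\smallskip

Our starting point is that $\SPl_n$ is the trace on a staircase of the infinite Mallows permutation of Gnedin and Olshanski \cite{GO}. This is a relative of the known link between the Mallows measure and the Bruhat decomposition \cite{DS}. That permutation splits into independent blocks, a fact developed by Basu and Bhatnagar \cite{BB} and by Pitman and Tang \cite{PT}. He \cite{He} used it for cycle counts and also met limits that depend on the parity of $n$. We show that the irreducible characters split along the same blocks. The algebraic step, Lemma \ref{lem:peel}, is a form of Marberg's factorisation of the constituents of a supercharacter \cite{Marberg}; see also \cite{Le} for characters of large degree. We include a direct proof.

For $s\neq1$, Theorem \ref{thm:range} follows from an entropy estimate like the one in \cite{DeS}. At $s=1$ that estimate no longer penalises crossings, and the shape is decided by terms of order $e^{O(n)}$. This case needs a new bound on sums of character degrees.

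We do not identify the limit shape for $s<1$. Note that $Z_n(0)$ is the number of conjugacy classes of $U_n$, whose growth is an open problem of Higman \cite{Higman}; see \cite{Lim} for its present state.

\subsection{Outline of the paper}
Section \ref{sec:prelim} collects facts on characters and supercharacters. In Section \ref{sec:blocks} we decompose the Plancherel measure into independent blocks. We use this in Section \ref{sec:fluct} to prove Theorem \ref{thm:fluct}, Corollary \ref{cor:stats} and Theorem \ref{thm:degree}. In Section \ref{sec:sums} we estimate sums of degrees for groups attached to permutations, and in Section \ref{sec:range} we prove Theorem \ref{thm:range}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $t=1/q$ and $(t)_k=\prod_{j=1}^k(1-t^j)$ for $0\leq k\leq\infty$. Implied constants may depend on $q$, $s$ and the test function. We write $O_P(a_n)$ for $a_n$ times a tight sequence of random variables.

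\subsection{Little groups and sums of degrees}
Let $G=A\rtimes B$ with $A$ abelian, and let $B_\phi$ be the stabiliser of $\phi\in\Irr(A)$. Let $\phi$ run over representatives of the $B$-orbits and $\psi$ over $\Irr(B_\phi)$. Then $\Ind_{AB_\phi}^G(\phi\otimes\psi)$ runs exactly once over $\Irr(G)$ \cite[Proposition 25]{Serre}. This character has degree $[B:B_\phi]\psi(1)$, and its restriction to $A$ involves exactly the orbit of $\phi$. We say that it \emph{lies over} $\phi$.

For a finite group $G$ put $\tau(G)=|G|^{-1}\sum_{\xi\in\Irr(G)}\xi(1)$. Then $\tau(G)\leq1$, with equality for abelian groups, and $\tau(G\times G')=\tau(G)\tau(G')$.

\begin{lemma}\label{lem:tau}
\begin{enumerate}
\item If $H\leq G$, then $\tau(H)/[G:H]\leq\tau(G)\leq\tau(H)$.
\item If $G=A\rtimes B$ with $A$ abelian, the degrees of the characters lying over $\phi$ add up to $|B|\tau(B_\phi)$, and
\[\tau(G)\leq\frac1{|A|}\sum_{\phi\in\Irr(A)}\frac{|B_\phi|}{|B|}.\]
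\end{enumerate}
\end{lemma}
\begin{proof}
Each $\psi\in\Irr(H)$ occurs in the restriction of some $\xi\in\Irr(G)$, and each $\xi$ occurs in some $\Ind_H^G\psi$. Hence $\sum\psi(1)\leq\sum\xi(1)\leq[G:H]\sum\psi(1)$, which is the first part. The sum in the second part is $[B:B_\phi]\sum_{\psi\in\Irr(B_\phi)}\psi(1)=|B|\tau(B_\phi)$. Adding over the orbits gives $|G|\tau(G)=\sum_{\phi\in\Irr(A)}|B_\phi|\tau(B_\phi)\leq\sum_\phi|B_\phi|$.
\end{proof}

\subsection{Supercharacters and shapes}
Let $\mathfrak u_n$ be the algebra of strictly upper triangular matrices, and fix a nontrivial additive character $\theta$ of $\F_q$. We identify a linear form $\lambda$ on $\mathfrak u_n$ with the matrix $(\lambda(e_{ij}))$, and we set $\theta_\lambda(1+X)=\theta(\lambda(X))$. The form is \emph{quasi-monomial} if it has at most one nonzero entry in each row and column. Its support is then $D(\pi)$ for a unique $\pi\vdash[n]$, and each $\pi$ comes from $(q-1)^{d(\pi)}$ such forms. The following facts are due to Andr\'e, Yan, and Diaconis and Isaacs; they are collected in \cite[Section 2]{Marberg}.

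\begin{proposition}\label{prop:super}
There are characters $\chi_\lambda$ of $U_n$, indexed by the quasi-monomial forms, with these properties.
\begin{enumerate}
\item $\chi_\lambda$ is a positive multiple of $\sum_\mu\theta_\mu$, where $\mu$ runs over the forms $X\mapsto\lambda(gXh)$, $g,h\in U_n$.
\item Every $\xi\in\Irr(U_n)$ is a constituent of exactly one $\chi_\lambda$.
\item If $\lambda$ has support $D(\pi)$, then $\chi_\lambda(1)=q^{\dim(\pi)-d(\pi)}$ and $\langle\chi_\lambda,\chi_\lambda\rangle=q^{\crs(\pi)}$. Each constituent $\xi$ satisfies $\xi(1)=q^{\dim(\pi)-d(\pi)-\crs(\pi)}\langle\chi_\lambda,\xi\rangle$.
\end{enumerate}
\end{proposition}

The constituents of $\chi_\lambda$ are the characters to which we give the shape $\pi$. Let $Z_\pi(s)$ be the sum of $\xi(1)^s$ over all characters of shape $\pi$. The multiplicities in $\chi_\lambda$ are positive integers whose squares add up to $q^{\crs(\pi)}$. Therefore $Z_\pi(2)/|U_n|=\SPl_n(\pi)$, and for every real $s$
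\begin{equation}\label{eq:weight}
\log_qZ_\pi(s)\leq s\big(\dim(\pi)-\crs(\pi)\big)+\max(1,s/2)\crs(\pi)+O(n).
\end{equation}

For $i<j$, let $\mathfrak a_{i,j}$ be the span of the $e_{ab}$ with $a\leq i$ and $b\geq j$. The group $A_{i,j}=1+\mathfrak a_{i,j}$ is abelian and normal in $U_n$. Its linear characters are the restrictions of the $\theta_\mu$, and we view them as $i\times(n-j+1)$ matrices. Let $r_{i,j}(\pi)$ be the number of arcs $(a,b)$ with $a\leq i$ and $b\geq j$. These numbers determine $\pi$.

We have $U_n=A_{k,k+1}\rtimes(U_k\times U_{n-k})$. By the Bruhat normal form of rectangular matrices, each orbit of $U_k\times U_{n-k}$ on $\Irr(A_{k,k+1})$ contains exactly one quasi-monomial matrix.

\begin{lemma}\label{lem:rank}
Let $\xi$ be a constituent of $\chi_\lambda$. Every linear constituent of $\xi|_{A_{i,j}}$ has rank $r_{i,j}(\pi(\xi))$. Moreover $\xi$ lies over the restriction of $\theta_\lambda$ to $A_{k,k+1}$.
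\end{lemma}
\begin{proof}
By Proposition \ref{prop:super}(1), such a constituent is the restriction of some $\theta_\mu$ with $\mu(X)=\lambda(gXh)$. On $\mathfrak a_{i,j}$ the map $X\mapsto gXh$ is left and right multiplication by diagonal corners of $g$ and $h$. It therefore preserves ranks. For $(i,j)=(k,k+1)$ it is conjugation by an element of $U_k\times U_{n-k}$.
\end{proof}

\subsection{Groups attached to permutations}
For $w\in S_k$ write $|w|=k$, and write $i\prec j$ if $i<j$ and $w(i)>w(j)$. This is a partial order, and its number of relations is the number of inversions $\ell(w)$. Define
\[U_w=1+\operatorname{span}\{e_{ij}:i\prec j\}\leq U_k,\qquad\tau(w)=\tau(U_w).\]
We have $U_{w\oplus w'}=U_w\times U_{w'}$, where $\oplus$ is the direct sum of permutations. For $P\subseteq[k]$, let $w_P\in S_{|P|}$ be the permutation with the same relative order as $(w(i))_{i\in P}$. If $P_1,P_2,P_3$ are disjoint, the product of the groups $U_{w_{P_i}}$ embeds in $U_w$, so
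\begin{equation}\label{eq:submult}
\tau(w)\leq\tau(w_{P_1})\tau(w_{P_2})\tau(w_{P_3}).
\end{equation}
The \emph{heights} of $w$ are
\[h_j(w)=\#\{i\leq j:w(i)>j\}=\#\{i>j:w(i)\leq j\},\qquad h(w)=\max_jh_j(w).\]
Consecutive heights differ by at most $1$. Also $\ell(w)\geq h(w)^2$ and $\sum_i|w(i)-i|=2\sum_jh_j(w)$.

\section{A block decomposition of the Plancherel measure}\label{sec:blocks}
\subsection{Removing the outer arcs}
Let $2k\leq n$ and $w\in S_k$. We say that $\pi\vdash[n]$ \emph{begins with} $w$ if $(i,n+1-w(i))\in D(\pi)$ for all $i\leq k$. The other arcs then have both ends in $[k+1,n-k]$. After a shift by $k$ they define a set partition $\pi'\vdash[n-2k]$.

\begin{lemma}\label{lem:peel}
There is a bijection $(\Lambda,\psi,\eta)\mapsto\xi$ from $(\F_q^\times)^k\times\Irr(U_w)\times\Irr(U_{n-2k})$ onto the set of $\xi\in\Irr(U_n)$ whose shape begins with $w$, such that
\[\xi(1)=q^{k(n-k-1)-\ell(w)}\psi(1)\eta(1),\qquad\pi(\xi)'=\pi(\eta).\]
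\end{lemma}
\begin{proof}
We may assume $k\geq1$. Write the elements of $U_n$ in blocks of sizes $k,n-2k,k$ as
\[\begin{pmatrix}a&x&z\\0&b&y\\0&0&c\end{pmatrix}.\]
The group $A=A_{k,k+1}$ has coordinates $(x,z)$ and $B=U_k\times U_{n-k}$ has coordinates $(a,b,c,y)$. By Lemma \ref{lem:rank}, $\pi(\xi)$ begins with $w$ exactly when $\xi$ lies over one of the characters $\phi(x,z)=\theta(\Tr(\Lambda z))$, where $\Lambda$ is a monomial matrix with support $\{(k+1-w(i),i):i\leq k\}$. These $(q-1)^k$ characters lie in distinct orbits.

Conjugation by an element of $B$ sends $(x,z)$ to $(a^{-1}xb,\,a^{-1}(xy+zc))$. It fixes $\phi$ if and only if $y=0$ and $c=\Lambda a\Lambda^{-1}$. The matrix $\Lambda a\Lambda^{-1}$ is upper triangular if and only if $a\in U_w$. Hence $B_\phi\cong U_w\times U_{n-2k}$, and its index in $B$ is $q^{k(k-1)+k(n-2k)-\ell(w)}$. Setting $\xi=\Ind_{AB_\phi}^{U_n}(\phi\otimes\psi\otimes\eta)$ gives the bijection and the degree.

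Now let $k<i<j\leq n-k$, and let $\phi'$ be a linear constituent of $\eta|_{A_{i-k,j-k}}$. The group $A_{i,j}\cap AB_\phi$ consists of the elements of $A_{i,j}$ with $y=0$. On it, $\phi\otimes\psi\otimes\eta$ contains the linear character given by $\phi$ on $(x,z)$ and by $\phi'$ on $b$. Some linear constituent of $\xi|_{A_{i,j}}$ extends this character, and its matrix has the form
\[\begin{pmatrix}0&\Lambda^T\\\phi'&*\end{pmatrix}.\]
Its rank is $k+\rk\phi'$. By Lemma \ref{lem:rank}, $r_{i-k,j-k}(\pi(\xi)')=r_{i-k,j-k}(\pi(\eta))$ for all such $i,j$. Thus $\pi(\xi)'=\pi(\eta)$.
\end{proof}

\subsection{The infinite Mallows permutation}
Let $R_1,R_2,\ldots$ be independent, with $\Prob(R_i=j)=(1-t)t^j$ for $j\geq0$. Following \cite{GO}, let $\sigma(i)$ be the $(R_i+1)$-th smallest element of $\N\setminus\{\sigma(1),\ldots,\sigma(i-1)\}$, where $\N=\{1,2,\ldots\}$. Almost surely $\sigma$ is a bijection of $\N$, and $R_i=\#\{j>i:\sigma(j)<\sigma(i)\}$. Define $\pi_n\vdash[n]$ by
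\begin{equation}\label{eq:coupling}
D(\pi_n)=\{(i,n+1-\sigma(i)):i+\sigma(i)\leq n\}.
\end{equation}

\begin{proposition}\label{prop:mallows}
The set partition $\pi_n$ has law $\SPl_n$.
\end{proposition}
\begin{proof}
One can generate $\sigma(i)$ by scanning the unused values in increasing order and accepting each with probability $1-t$. A value $v\leq n-i$ corresponds to the cell $(i,n+1-v)$ above the diagonal. If this value was used by some $j<i$, then $j+v\leq n$, so the cell lies below an arc.

Fix $\pi$. Call a cell above the diagonal \emph{covered} if it lies to the left of an arc of $\pi$ in its row, or below an arc of $\pi$ in its column. Then $\pi_n=\pi$ exactly when the scan accepts at the arcs of $\pi$ and rejects at all other uncovered cells. An arc $(a,b)$ covers $2(b-a-1)$ cells, and the cells covered twice correspond to the crossings. So there are $2\dim(\pi)-2d(\pi)-\crs(\pi)$ covered cells, as in \cite[Section 3.3]{DeS}. It follows that
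\[\Prob(\pi_n=\pi)=(1-t)^{d(\pi)}\,t^{\binom n2-d(\pi)-(2\dim(\pi)-2d(\pi)-\crs(\pi))},\]
which is \eqref{eq:SPl}.
\end{proof}

Call $k\geq0$ a \emph{cut} if $\sigma([k])=[k]$. Let $0=T_0<T_1<\cdots$ be the cuts and put $L_j=T_j-T_{j-1}$. They split $\sigma$ into indecomposable permutations $w_j\in S_{L_j}$, which we call \emph{blocks}. The next lemma is known \cite{BB,PT}; we recall the short proof.

\begin{lemma}\label{lem:blocks}
There are infinitely many blocks. They are independent, and $\Prob(w_j=w)=(1-t)^{|w|}t^{\ell(w)}$ for indecomposable $w$. The length $L_1$ has exponential tails and mean $1/(t)_\infty$. The permutation $\sigma^{-1}$ has the same law as $\sigma$.
\end{lemma}
\begin{proof}
For $w\in S_k$, the event $\sigma|_{[k]}=w$ prescribes $R_1,\ldots,R_k$ and has probability $(1-t)^kt^{\ell(w)}$. After a cut the construction starts afresh. So the cuts form a renewal process, in which $k$ is a cut with probability $(t)_k$. The renewal equation gives
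\[\sum_{k\geq0}\Prob(L_1>k)z^k=\Big((1-z)\sum_{k\geq0}(t)_kz^k\Big)^{-1}=\Big(1-\sum_{k\geq1}t^k(t)_{k-1}z^k\Big)^{-1}.\]
The last series converges for $|z|<q$, has positive coefficients, and equals $1-(t)_\infty<1$ at $z=1$. This gives the tails and the mean, and in particular $L_1<\infty$. The final claim follows from $\ell(w^{-1})=\ell(w)$.
\end{proof}

Let $T=T_N$ be the last cut in $[0,n/2]$. It is the largest $k\leq n/2$ such that $\pi_n$ begins with an element of $S_k$, and this element is $w_1\oplus\cdots\oplus w_N$. We call the remaining set partition $\pi_n^\circ\vdash[n-2T]$ the \emph{core}. Its arcs are obtained from \eqref{eq:coupling} on replacing $n$ by $n-2T$ and $\sigma$ by $w_{N+1}$.

\begin{lemma}\label{lem:core}
The pair $(n-2T,w_{N+1})$, and hence the core, converges in distribution along even $n$ and along odd $n$. In particular $n-2T$ and $L_{N+1}$ are $O_P(1)$.
\end{lemma}
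\begin{proof}
Let $w$ be indecomposable, $0\leq k<2|w|$ and $k\equiv n\pmod 2$. For $n\geq k$,
\[\Prob(n-2T=k,\ w_{N+1}=w)=(t)_{(n-k)/2}\,\Prob(w_1=w)\longrightarrow(t)_\infty\Prob(w_1=w).\]
There are $|w|$ values of $k$ for each $w$, so the limits add up to $(t)_\infty\E L_1=1$.
\end{proof}

\begin{lemma}\label{lem:clt}
Let the pairs $(w_j,X_j)$ be independent and identically distributed, with $|X_j|$ bounded by a polynomial in $L_j$. Put $a=\E X_1/\E L_1$ and $b=\E[(X_1-aL_1)^2]/\E L_1$. For every Lipschitz function $g$ on $[0,1/2]$, in distribution,
\[\frac1{\sqrt n}\Big(\sum_{j\leq N}g(T_{j-1}/n)X_j-an\int_0^{1/2}g\Big)\to\mathcal N\Big(0,b\int_0^{1/2}g^2\Big).\]
\end{lemma}
\begin{proof}
Comparing a Riemann sum with its integral, we get
\[\sum_{j\leq N}g(T_{j-1}/n)L_j-n\int_0^{1/2}g=O\Big(\frac1n\sum_{j\leq n}L_j^2+n-2T\Big)=O_P(1).\]
The variables $n^{-1/2}g(T_{j-1}/n)(X_j-aL_j)$, taken to be $0$ when $T_{j-1}>n/2$, are martingale differences. Since $T_j/j\to\E L_1$ almost surely, the sum of their conditional variances tends to $b\int_0^{1/2}g^2$. Lindeberg's condition holds because $X_1-aL_1$ is square integrable. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, their sum has the stated limit. This sum runs over $j\leq N+1$, and its last term is $O_P(n^{-1/2})$ by Lemma \ref{lem:core}.
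\end{proof}

\section{Rate of convergence and fluctuations}\label{sec:fluct}
In this section $\pi_n$ is defined by \eqref{eq:coupling}, and $h_k=\#\{i\leq k:\sigma(i)>k\}$.

\subsection{The distance to the limit shape}
\begin{lemma}\label{lem:height}
For integers $k,h\geq1$ we have $\Prob(h_k\geq h)\leq t^{h^2}/(t)_\infty$. Moreover $\sigma(i)-i\leq R_i$ for all $i$, and $\sigma(i)-i\geq R_i-h_i$ whenever $R_i>h_i$.
\end{lemma}
\begin{proof}
Let $i_1<\cdots<i_h\leq k$ be the first $h$ indices with $\sigma(i)>k$. At step $i_a$, exactly $k-i_a+a$ values of $[k]$ are unused, so $R_{i_a}\geq k-i_a+a$. Summing over the possible indices,
\[\Prob(h_k\geq h)\leq t^{h(h+1)/2}\sum_{j_1>\cdots>j_h\geq0}t^{j_1+\cdots+j_h}=\frac{t^{h^2}}{(t)_h}.\]
Next, $\sigma(i)-i=R_i-\#\{j<i:\sigma(j)>\sigma(i)\}$. If $\sigma(i)\leq i$ then $R_i\leq h_i$. If $\sigma(i)>i$, the subtracted term is at most $h_i$.
\end{proof}

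\begin{proof}[Proof of Theorem \ref{thm:fluct}(1)]
Fix $0<\epsilon<1/2$, and put $H=2\sqrt{\log_qn}$ and $C=\lceil2/\epsilon\rceil$. Consider the following events.
\begin{itemize}
\item[(a)] $h_k\leq H$ for all $k\leq n$.
\item[(b)] At most $2C$ indices $i$ satisfy $i+\sigma(i)\leq n$ and $|\sigma(i)-i|>(1+\epsilon)\log_qn$.
\item[(c)] At least $n^{\epsilon/2}$ indices $i\leq n/4$ satisfy $(1-\epsilon)\log_qn\leq R_i\leq n/2$.
\end{itemize}
Event (a) fails with probability $O(n^{-3})$ by Lemma \ref{lem:height}. The probability that $C$ of the variables $R_1,\ldots,R_n$ exceed $(1+\epsilon)\log_qn$ is at most $n^{-C\epsilon}$. Applying this to $\sigma$ and $\sigma^{-1}$, we see that (b) fails with probability at most $2n^{-2}$. The count in (c) is binomial with mean of order $n^\epsilon$, so (c) fails with probability $O(n^{-2})$ by Chernoff's bound. By the Borel--Cantelli lemma it suffices to show that, on these events and for large $n$,
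\[\rho_-\leq\dLP(\mu_{\pi_n},\Omega)\leq\rho_+,\qquad\rho_\pm=(1\pm2\epsilon)\frac{\log_qn}{\sqrt2\,n}.\]
Recall that $\dLP(\mu,\mu')$ is the infimum of the $\rho$ such that $\mu(Y)\leq\mu'(Y^\rho)+\rho$ and $\mu'(Y)\leq\mu(Y^\rho)+\rho$ for all Borel sets $Y$. Here $Y^\rho$ is the $\rho$-neighbourhood of $Y$.

For the upper bound put $M(x)=\#\{i:i+\sigma(i)\leq x\}$. Exactly $k-h_k$ indices satisfy $\max(i,\sigma(i))\leq k$, and exactly $k+h_k$ satisfy $\min(i,\sigma(i))\leq k$. Hence
\[k-h_k\leq M(2k)\leq M(2k+1)\leq k+h_k .\]
In particular $d(\pi_n)=M(n)=n/2+O(H)$. Order the arcs by increasing $i+\sigma(i)$. If the $j$-th arc comes from $i$, then $j=(i+\sigma(i))/2+O(H)$. For $j\leq\min(d(\pi_n),n/2)$, match the square of this arc with the part of $\Omega$ above $[\frac{j-1}n,\frac jn]$. Both have mass $1/n$, and the distance between any two of their points is at most
\[\frac1n\sqrt{(i-j)^2+(\sigma(i)-j)^2}+O\Big(\frac1n\Big)\leq\frac{|\sigma(i)-i|}{\sqrt2\,n}+O\Big(\frac Hn\Big).\]
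By (b), this is less than $\rho_+$ for all but $2C$ arcs. These arcs and the unmatched parts have total mass $O(H/n)<\rho_+$. The upper bound follows.

For the lower bound, note that the indices in (c) give arcs, because $i+\sigma(i)\leq2i+R_i\leq n$. Let $Y$ be the union of their squares. By Lemma \ref{lem:height}, the distance from $Y$ to the line $x+y=1$ is at least $((1-\epsilon)\log_qn-H-1)/(\sqrt2\,n)>\rho_-$. Thus $\Omega(Y^{\rho_-})=0$, while $\mu_{\pi_n}(Y)\geq n^{\epsilon/2-1}>\rho_-$.
\end{proof}

\subsection{Linear statistics}
\begin{proof}[Proof of Theorem \ref{thm:fluct}(2) and (3)]
Use the coordinates $u=x$ and $v=1-y$, in which $\Omega$ lies on the diagonal. Let $j\leq N$ and $p=T_{j-1}/n$. On the square $[p,p+L_j/n]^2$ the measures $\mu_{\pi_n}$ and $\Omega$ have the same two marginals, namely Lebesgue measure. On that square Taylor's formula can be written as
\[f(u,1-v)=f_1(u)+f_2(v)+\tfrac12g(p)(u-v)^2+O(L_j^3/n^3)\]
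for some functions $f_1,f_2$, where $g(x)=(\partial_x\partial_yf)(x,1-x)$. The first two terms cancel in $\int f\,d(\mu_{\pi_n}-\Omega)$. The average of $(u-v)^2$ over the square of the arc coming from $i$ is $((\sigma(i)-i)^2+\frac16)/n^2$. So block $j$ contributes
\[n^{-3}g(p)X_j+O(L_j^4/n^4),\qquad X_j=\frac12\sum_{i\leq L_j}(w_j(i)-i)^2+\frac{L_j}{12}.\]
The remaining parts of $\mu_{\pi_n}$ and $\Omega$ have masses $(d(\pi_n)-T)/n$ and $(n/2-T)/n$. They lie within $O((n-2T)/n)$ of the centre. Therefore
\[\int f\,d(\mu_{\pi_n}-\Omega)=n^{-3}\sum_{j\leq N}g(T_{j-1}/n)X_j+\Delta_n+O_P(n^{-3}),\]
where $\Delta_n=f(\frac12,\frac12)(d(\pi_n)-n/2)/n+O_P(n^{-2})$. The first term is $O_P(n^{-2})$, which proves (2).

If $f$ vanishes near the centre, then $\Delta_n=0$ with probability tending to $1$. Lemma \ref{lem:clt} then gives (3), with
\[\beta=(t)_\infty\E X_1,\qquad\kappa=(t)_\infty\E[(X_1-\beta L_1)^2].\]
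The ratio $X_1/L_1$ takes different values on the blocks $1$ and $21$, so $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stats}]
Put $k=n-2T$. There are $T$ arcs outside the core, and their lengths add up to $T(n-T)=(n^2-k^2)/4$. Hence
\[d(\pi_n)-\frac n2=d(\pi_n^\circ)-\frac k2,\qquad\dim(\pi_n)-\frac{n^2}4=\dim(\pi_n^\circ)-\frac{k^2}4,\]
and Lemma \ref{lem:core} gives the convergence. If $w_{N+1}=321$ and $k\leq3$, the core has no arcs. So the limit charges $(-k/2,-k^2/4)$ for both values $k\leq3$ of the given parity.

Two arcs outside the core cross exactly when they form an inversion of $\sigma$, and no such arc crosses an arc of the core. Thus
\[\crs(\pi_n)=\sum_{i\leq T}R_i+\crs(\pi_n^\circ)=\sum_{i\leq n/2}R_i+O_P(1),\]
where we used $\sum_{T<i\leq n/2}R_i\leq\ell(w_{N+1})$. The $R_i$ have mean $1/(q-1)$ and variance $q/(q-1)^2$, and the classical central limit theorem applies.
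\end{proof}

\subsection{The degree of an irreducible character}
\begin{proof}[Proof of Theorem \ref{thm:degree}]
Given $\sigma$, choose $\psi_j\in\Irr(U_{w_j})$ with the Plancherel measure, independently for all $j$. Put $X_j=\ell(w_j)-\log_q\psi_j(1)$. Since $\psi_j(1)^2\leq|U_{w_j}|$, we have $\ell(w_j)/2\leq X_j\leq\ell(w_j)$.

Condition a Plancherel distributed $\xi$ on having shape $\pi_n$, and apply Lemma \ref{lem:peel} with $w=w_1\oplus\cdots\oplus w_N$. The weight of $(\Lambda,\psi,\eta)$ is proportional to $\psi(1)^2\eta(1)^2$, and the only constraint is $\pi(\eta)=\pi_n^\circ$. So $\psi$ is Plancherel distributed on $U_w=U_{w_1}\times\cdots\times U_{w_N}$. By Proposition \ref{prop:mallows} we can therefore construct $\xi_n$ in such a way that
\[\log_q\xi_n(1)=T(n-T-1)-\sum_{j\leq N}X_j+\log_q\eta(1),\qquad\eta\in\Irr(U_{n-2T}).\]
By Lemma \ref{lem:core}, $\log_q\eta(1)=O_P(1)$ and $T(n-T-1)=n^2/4-n/2+O_P(1)$. Lemma \ref{lem:clt} with $g=1$ gives the limit law, with
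\[\gamma=(t)_\infty\E X_1,\qquad\omega=\tfrac12(t)_\infty\E[(X_1-\gamma L_1)^2].\]
Since $\ell(w_1)=\sum_{i\leq L_1}R_i$, Wald's identity gives $(t)_\infty\E\ell(w_1)=1/(q-1)$. The bounds on $\gamma$ follow; the upper one is strict because $U_{321}$ is not abelian. On the block $1$ we have $X_1-\gamma L_1=-\gamma\neq0$, so $\omega>0$. The last assertion follows from $-\log_q\Pl_{U_n}(\xi)=\binom n2-2\log_q\xi(1)$.
\end{proof}

\begin{remark}
Explicitly,
\[\gamma=\frac1{q-1}-(t)_\infty\sum_w(1-t)^{|w|}t^{2\ell(w)}\sum_{\psi\in\Irr(U_w)}\psi(1)^2\log_q\psi(1),\]
where $w$ runs over the indecomposable permutations. Those with $l$ inversions have size at most $l+1$, so there are at most $\binom{2l}l$ of them. For $l\leq3$ only $321$ gives a nonabelian group. Hence $\gamma=\frac1{q-1}-q^{-3}+O(q^{-4})$ as $q\to\infty$.
\end{remark}

\section{Sums of degrees and heights of permutations}\label{sec:sums}
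Put $\Theta_k=\sum_{w\in S_k}\tau(w)$, with $\Theta_0=1$. Taking direct sums shows that $\Theta_j\Theta_k\leq\Theta_{j+k}$, and in particular that $\Theta_k$ is nondecreasing. The case $s=1$ of Theorem \ref{thm:range} rests on the following estimate.

\begin{proposition}\label{prop:critical}
For each $\epsilon>0$ there is $c>0$ such that, for large $m$,
\[\sum_{w\in S_m,\ h(w)\geq\epsilon m}\tau(w)\leq e^{-cm}\Theta_m.\]
\end{proposition}

We do not know the growth rate of $\Theta_m$. We will only estimate $\tau$ on a stretch where the heights are large, and bound the rest of the permutation by $\Theta$ itself.

\subsection{Permutations as lattice paths}
For $w\in S_k$ let $E=E(w)=\{i:w(i)>i\}$ and $F=[k]\setminus E$. If $i\prec j$ and $j\in E$, then $i\in E$. So each inversion is of type $EE$, $EF$ or $FF$. Put
\[\nu_i(w)=\min\big(\#\{j:j\prec i\},\ \#\{j:i\prec j\}\big).\]
The second number minus the first is $w(i)-i$. Hence the minimum is the first number for $i\in E$ and the second for $i\in F$. It follows that $\sum_i\nu_i(w)$ counts the inversions of types $EE$ and $FF$. These are the nestings of Corteel \cite{Corteel}. The same sum appears in the formula of Coll, Mayers and Russoniello \cite{CMR} for the index of a nilpotent Lie poset algebra.

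The next lemma is the encoding of Foata and Zeilberger \cite{FZ}. For $E,E'\subseteq[k]$ put $p_j=|E\cap[j]|-|E'\cap[j]|$.

\begin{lemma}\label{lem:FZ}
The map $w\mapsto(E,E',\nu)=(E(w),w(E(w)),(\nu_i(w))_i)$ is a bijection from $S_k$ onto the triples with $p_j\geq0$ for all $j$, $p_k=0$, $0\leq\nu_i<p_i$ for $i\in E$, and $0\leq\nu_i\leq p_i$ for $i\notin E$. Moreover $h_j(w)=p_j$.
\end{lemma}
\begin{proof}
The equality $h_j(w)=p_j$ is immediate. Given $E$ and $E'$, assign values to the indices $i\in E$ in decreasing order. At step $i$ there are $p_i$ unused elements of $E'$ larger than $i$. Taking the $(j+1)$-th largest results in $\nu_i=j$. Then assign values to the indices $i\notin E$ in increasing order. At step $i$ there are $p_i+1$ unused elements of $[i]\setminus E'$. Taking the $(j+1)$-th smallest results in $\nu_i=j$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is a constant $C$ such that $\Theta_k\geq(k+1)^{-C}\big(\frac4{1-t}\big)^k$ for all $k\geq0$.
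\end{lemma}
\begin{proof}
We may assume that $k$ is large. The inversions of type $EF$ give an abelian subgroup of $U_w$ of index $q^{\sum\nu_i}$. So $\tau(w)\geq t^{\sum\nu_i}$ by Lemma \ref{lem:tau}, and Lemma \ref{lem:FZ} gives
\[\Theta_k\geq\sum_{(E,E')}\ \prod_{i\in E}\frac{1-t^{p_i}}{1-t}\prod_{i\notin E}\frac{1-t^{p_i+1}}{1-t},\]
where the sum is over the pairs with $p_j\geq0$ for all $j$ and $p_k=0$. Put $l=\lceil\log_2k\rceil+1$. Keep only the paths $p$ that start with $l$ up steps, end with $l$ down steps, and stay at height at least $l$ in between. The corresponding pairs $(E,E')$ are counted by two-coloured Motzkin paths of length $k-2l$. Their number is the Catalan number of index $k-2l+1$, which is at least $4^{k-2l}/(k+1)^2$. For each of them the product is at least $(1-t^l)^k(1-t)^{-(k-2l)}\geq\frac12(1-t)^{-(k-2l)}$. Since $l=O(\log k)$, the claim follows.
\end{proof}

For the rest of this section $m$ is large and
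\[H=\lceil m^{2/3}\rceil,\qquad K=\lceil2\log_2m\rceil,\qquad K'=\lceil m^{1/3}\rceil .\]
For a permutation $v$ put $\bar\nu(v)=\sum_i\min(\nu_i(v),K)$.

\begin{lemma}\label{lem:upper}
For $k\leq m$ and $h>0$,
\[\sum_{v\in S_k,\ h(v)\geq h}t^{\bar\nu(v)}\leq m^{O(1)}e^{-h^2/m}\,\Theta_k .\]
\end{lemma}
\begin{proof}
Use Lemma \ref{lem:FZ}. By Hoeffding's inequality, at most $m\,4^ke^{-h^2/m}$ pairs $(E,E')$ of subsets of $[k]$ have $\max_jp_j\geq h$. For each pair, the sum over $\nu$ is at most
\[\Big(\frac1{1-t}+mt^K\Big)^k\leq\Big(\frac{1+1/m}{1-t}\Big)^k\leq\frac e{(1-t)^k}.\]
Now apply Lemma \ref{lem:lower}.
\end{proof}

\subsection{An upper bound at large heights}
\begin{lemma}\label{lem:key}
Let $w\in S_m$, with $E$, $F$ and $\prec$ as above, and let $Q\subseteq P\subseteq[m]$. Suppose that
\begin{itemize}
\item each $x\in Q\cap E$ satisfies $x\prec z$ for at least $H$ elements $z\in P\cap F$;
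\item each $x\in Q\cap F$ satisfies $z\prec x$ for at least $H$ elements $z\in P\cap E$.
\end{itemize}
If $m$ is large enough, there is $Q_0\subseteq Q$ with $|Q_0|\leq mK/K'$ such that $\tau(w_P)\leq2\,t^{\bar\nu(v)}$, where $v=w_{Q\setminus Q_0}$.
\end{lemma}
\begin{proof}
We first select a sparse family of inversions. For $x,y\in Q$, call $y$ a \emph{neighbour} of $x$ if $x\in E$ and $y\prec x$, or if $x\in F$ and $x\prec y$. Distinct pairs $(x,y)$ of this kind give distinct inversions, all of type $EE$ or $FF$. Choose a maximal family $\mathcal F$ of such pairs in which each element occurs at most $K$ times in first position and at most $K'$ times in second position. Let $Q_0$ be the set of elements that occur $K'$ times in second position. Then $|\mathcal F|\leq mK$ and $|Q_0|\leq mK/K'$. By maximality, each $x\in Q$ either occurs $K$ times in first position or is paired with all its neighbours outside $Q_0$. For $x\notin Q_0$ these neighbours are all the predecessors, or all the successors, of $x$ in $Q\setminus Q_0$. Hence $|\mathcal F|\geq\bar\nu(v)$.

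Let $\mathfrak a$, $\mathfrak b'$ and $\mathfrak b''$ be the spans of the $e_{ij}$ with $i\prec j$ in $P$, of types $EF$, $EE$ and $FF$ respectively. Put $\mathfrak b=\mathfrak b'\oplus\mathfrak b''$. Then $U_{w_P}\cong(1+\mathfrak a)\rtimes(1+\mathfrak b)$, and $1+\mathfrak a$ is abelian. For $X=X'+X''\in\mathfrak b$ define
\[\Phi_X\colon\mathfrak a\to\mathfrak a,\qquad\Phi_X(W)=X'W-WX''.\]
For $\lambda\in\mathfrak a^*$, the element $1+X$ fixes $\theta_\lambda$ if and only if $\lambda\circ\Phi_X=0$. So the stabiliser is $1+\mathfrak b_\lambda$ for a linear subspace $\mathfrak b_\lambda$. Let $V\subseteq\mathfrak b$ be spanned by the inversions coming from $\mathcal F$. Then $|\mathfrak b_\lambda|/|\mathfrak b|\leq|\mathfrak b_\lambda\cap V|/|V|$. Averaging over $\lambda$ and using Lemma \ref{lem:tau}(2), we obtain
\begin{equation}\label{eq:ranksum}
\tau(w_P)\leq t^{|\mathcal F|}\sum_{X\in V}t^{\rk\Phi_X}.
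\end{equation}

Let $X\in V$. Decompose $\mathfrak a$ according to the column $z\in P\cap F$. Left multiplication by $X'$ preserves each column, and right multiplication by $X''$ sends it into later columns. So $\Phi_X$ is block triangular, and $\rk\Phi_X$ is at least the sum over $z$ of the rank of the columns of $X'$ indexed by $\{x:x\prec z\}$. Choose $\rk X'$ linearly independent columns of $X'$. Their indices lie in $Q\cap E$, so each of them is counted for at least $H$ values of $z$. Therefore $\rk\Phi_X\geq H\rk X'$. Decomposing by rows instead gives $\rk\Phi_X\geq H\rk X''$.

The matrix $X'$ has at most $K$ nonzero entries in each column and at most $K'$ in each row. A maximal independent set of its columns has nonzero entries in at most $K\rk X'$ rows, and all other rows of $X'$ vanish. So $|\supp X'|\leq KK'\rk X'$, and likewise for $X''$. Altogether $\rk\Phi_X\geq H|\supp X|/(2KK')$. The sum in \eqref{eq:ranksum} is therefore at most
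\[\big(1+q\,t^{H/(2KK')}\big)^{mK}.\]
This tends to $1$, because $H/(KK')$ is of order $m^{1/3}/\log m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:critical}]
Let $w\in S_m$ and $k_0$ satisfy $h_{k_0}(w)\geq\epsilon m>H$. Let $k_1<k_0<k_2$ be the nearest positions at which the height equals $H$. Then $h_k(w)\geq H$ for $k_1\leq k\leq k_2$. Put
\[P_-=\{i:i,w(i)\leq k_1\},\qquad P_+=\{i:i,w(i)>k_2\},\qquad Q=\{i:i,w(i)\in(k_1,k_2]\},\]
and $P=[m]\setminus(P_-\cup P_+)$. An element $i\in P\setminus Q$ is separated from $w(i)$ by $k_1$ or by $k_2$, so $|P\setminus Q|\leq4H$.

We check the hypotheses of Lemma \ref{lem:key}. If $x\in Q\cap E$, the $h_x(w)$ indices $z>x$ with $w(z)\leq x$ lie in $P\cap F$ and satisfy $x\prec z$. If $x\in Q\cap F$, the $h_{x-1}(w)$ indices $z<x$ with $w(z)\geq x$ lie in $P\cap E$ and satisfy $z\prec x$. With $Q_0$ and $v$ as in the lemma, \eqref{eq:submult} gives
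\[\tau(w)\leq2\,\tau(w_{P_-})\,t^{\bar\nu(v)}\,\tau(w_{P_+}).\]

Call the points $(i,w(i))$ with $i\in(P\setminus Q)\cup Q_0$ \emph{exceptional}. There are at most $\Delta=4H+mK/K'=O(m^{2/3}\log m)$ of them. The sets $Q\setminus Q_0$ and $w(Q\setminus Q_0)$ each miss at most $\Delta$ elements of $(k_1,k_2]$. So the numbers of their elements that are at most $k_0$ differ by at most $\Delta$. Also, at least $\epsilon m-\Delta$ indices $i\in Q\setminus Q_0$ satisfy $i\leq k_0<w(i)$. Hence $h(v)\geq\epsilon m-2\Delta\geq\epsilon m/2$.

There are $e^{o(m)}$ choices for $k_1$, $k_2$ and the set of exceptional points. These data determine the sizes $m_-,m_0,m_+$ of $w_{P_-},v,w_{P_+}$, and together with these three permutations they determine $w$. By Lemma \ref{lem:upper}, each choice contributes at most
\[m^{O(1)}e^{-\epsilon^2m/4}\,\Theta_{m_-}\Theta_{m_0}\Theta_{m_+}\leq m^{O(1)}e^{-\epsilon^2m/4}\,\Theta_m .\]
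This proves the proposition for any $c<\epsilon^2/4$.
\end{proof}

\section{The range of the limit shape}\label{sec:range}
Put $m=\lfloor n/2\rfloor$. Call an arc $(a,b)$ of $\pi\vdash[n]$ \emph{long} if $a\leq m<b$. Let $(a_1,b_1),\ldots,(a_r,b_r)$ be the long arcs, with $a_1<\cdots<a_r$. Define $w\in S_r$ by declaring that $b_i$ is the $w(i)$-th largest of $b_1,\ldots,b_r$. Finally put $\delta(\pi)=m-r+h(w)$.

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item We have $\dim(\pi)\leq\frac{n^2}4-\frac{(m-r)^2}4$ and $\crs(\pi)\geq h(w)^2$.
\item If $\delta(\pi)/n\to0$ along a sequence of set partitions with $n\to\infty$, then $\mu_\pi\to\Omega$.
\item If $\mu_\pi\to\Omega$ along such a sequence, then $\dim(\pi)/n^2\to1/4$ and $\crs(\pi)/n^2\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\dim(\pi)=\sum_kr_{k,k+1}(\pi)$ and $r_{k,k+1}(\pi)\leq\min(k,n-k)$, and these bounds add up to $\lfloor n^2/4\rfloor$. For $k=m-j$ with $j\geq0$ we also have $r_{k,k+1}(\pi)\leq r+j$, which improves the bound by $m-r-2j$. The positive improvements add up to at least $(m-r)^2/4$. The inversions of $w$ are crossings of $\pi$, so $\crs(\pi)\geq\ell(w)\geq h(w)^2$.

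For (2), note that at most $n-2r$ arcs are not long. Moreover $|a_i-i|\leq m-r$, $|n+1-b_i-w(i)|\leq n-m-r$ and $\sum_i|w(i)-i|\leq2n\,h(w)$. So for Lipschitz $f$
\[\int f\,d\mu_\pi=\frac1n\sum_{i\leq m}f\Big(\frac in,1-\frac in\Big)+O\Big(\frac{\delta(\pi)+1}n\Big).\]

Part (3) is contained in \cite[Sections 4 and 5]{DeS}. Indeed $\dim(\pi)=n^2\int(y-x)\,d\mu_\pi$. Also all but $o(n)$ arcs $(a,b)$ satisfy $a+b=n+o(n)$, and two such arcs can cross only if their left ends differ by $o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The almost sure statements follow from (1) and (2) by the Borel--Cantelli lemma. By Lemma \ref{lem:delta}(2), to prove (1) it suffices to bound the probability that $\delta(\pi_n)\geq\epsilon n$, for each $\epsilon>0$. Lemma \ref{lem:peel} with $k=m$ gives
\begin{equation}\label{eq:Zlower}
Z_n(s)\geq(q-1)^m\sum_{w\in S_m}q^{s(m(n-m-1)-\ell(w))}\sum_{\psi\in\Irr(U_w)}\psi(1)^s .
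\end{equation}
The identity permutation alone shows that $\log_qZ_n(s)\geq sn^2/4-O(n)$. We will also use that $[n]$ has at most $n^n$ set partitions.
\smallskip

\emph{The case $s>1$.} By \eqref{eq:weight} and Lemma \ref{lem:delta}(1), there is $c>0$ such that
\[\log_qZ_\pi(s)\leq s\dim(\pi)-\min(s-1,s/2)\crs(\pi)+O(n)\leq\frac{sn^2}4-c\,\delta(\pi)^2+O(n).\]
So the probability that $\delta(\pi_n)\geq\epsilon n$ is at most $n^nq^{-c\epsilon^2n^2+O(n)}$.
\smallskip

\emph{The case $s=1$.} By \eqref{eq:weight}, $\log_qZ_\pi(1)\leq\dim(\pi)+O(n)$. So by Lemma \ref{lem:delta}(1), the probability that $m-r>n^{2/3}$ is at most $n^nq^{-n^{4/3}/4+O(n)}$. It remains to treat the shapes with $m-r\leq n^{2/3}$ and $h(w)\geq\epsilon m$.

Put $B=U_m\times U_{n-m}$, so that $|B|=q^{m(n-m-1)}$. Then \eqref{eq:Zlower} reads
\[Z_n(1)\geq(q-1)^m|B|\,\Theta_m .\]
Fix the set of long arcs. It is described by $w$, the set $I$ of left ends and the set $J$ of right ends. By Lemma \ref{lem:rank}, a character with these long arcs lies over one of the $(q-1)^r$ characters $\phi$ of $A_{m,m+1}$ with this support. Consider the elements of $B$ that agree with the identity outside $I\times I$ and $J\times J$. By the computation in Lemma \ref{lem:peel}, those that fix $\phi$ form a group isomorphic to $U_w$. So $\tau(B_\phi)\leq\tau(w)$, and by Lemma \ref{lem:tau}(2) the degrees of all these characters add up to at most $(q-1)^m|B|\,\tau(w)$.

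There are $e^{o(n)}$ choices of $(r,I,J)$ with $m-r\leq n^{2/3}$. Appending $m-r$ fixed points to $w$ changes neither $\tau(w)$ nor $h(w)$. The remaining probability is therefore at most
\[\frac{e^{o(n)}}{\Theta_m}\sum_{w\in S_m,\ h(w)\geq\epsilon m}\tau(w)\leq e^{o(n)-cm},\]
by Proposition \ref{prop:critical}.
\smallskip

\emph{The case $s<1$.} Let $w\in S_m$ be the cyclic shift by $\lfloor m/2\rfloor$. It has $\lfloor m^2/4\rfloor$ inversions and no chain $i\prec j\prec k$. So $U_w$ is abelian, of order $q^{\lfloor m^2/4\rfloor}$. Its term in \eqref{eq:Zlower} gives
\[\log_qZ_n(s)\geq\frac{sn^2}4+\frac{(1-s)n^2}{16}-O(n).\]
On the other hand, \eqref{eq:weight} and Lemma \ref{lem:delta}(3) provide $\epsilon>0$ such that, for large $n$, every $\pi$ with $\dLP(\mu_\pi,\Omega)\leq\epsilon$ satisfies
\[\log_qZ_\pi(s)\leq s\dim(\pi)+(1-s)\crs(\pi)+O(n)\leq\frac{sn^2}4+\frac{(1-s)n^2}{32}.\]
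These shapes have total probability at most $n^nq^{-(1-s)n^2/32+O(n)}$, which proves (2).
\end{proof}

\end{document}
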